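# Closed-form TTL noise calibration via separating TDI observables and fully decoupled coefficients

Claude

*Autonomous unpublished manuscript*

## Abstract

Tilt-to-length (TTL) noise in LISA, Taiji, and TianQin is removed by fitting 24 linear, or 60 linear and quadratic, coupling coefficients to the measured pointing angles. Combined coefficients and an alternative time-delay interferometry (TDI) configuration recently shortened the numerical search by factors of about 10 and 18. That fit, like direct least squares, is biased when the angles carry readout noise, and the existing remedy requires colored jitter and white readout noise. We construct three TDI observables per spacecraft in which its couplings appear separately, for arbitrary constant arm lengths. They give all 24 or 60 coefficients by explicit formulas, with no search and at a cost linear in the number of coefficients. Under two nondegeneracy conditions, the errors decrease as the inverse square root of the observation time, without knowledge of any jitter or noise spectrum. For the linear model, we show that these conditions cannot be dropped and that one correction step attains the Cramér–Rao bound for unknown spectra. We also give a parameter set that exactly diagonalizes the expected Fisher matrix of both models. In an analytic white-jitter example with ten times the nominal readout noise, a bias of 0.34 mm/rad is replaced by a statistical error of 0.06 mm/rad after one day.

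## I. Introduction

The space-based gravitational-wave detectors LISA [1], Taiji [2], and TianQin [3] will observe the millihertz band by measuring picometer displacements between distant test masses. Their laser noise is removed by time-delay interferometry (TDI) [4]. One of the largest remaining disturbances is tilt-to-length (TTL) noise, through which the pointing jitter of each movable optical subassembly (MOSA) enters the length measurement [5].

The jitter is monitored by differential wavefront sensing (DWS), so TTL noise can be subtracted once the coupling coefficients are known. Their estimation has been studied with Markov chain sampling [6], Fisher matrices [7], calibration maneuvers [8], and a null TDI channel [9]. Wang and Wang [10] treated both a linear and a quadratic model. By combining coefficients and using the PD4L configuration, they accelerated a Minuit fit by factors of about 10 and 18, reaching about 250 s and 650 s for seven hours of data. Their analysis takes the angles to be measured exactly.

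Because the model is linear in the coefficients, a direct least-squares solution is also available [8,11,12]. Hartig et al. [11] showed that DWS noise biases it, which matters when the coefficients guide an optical realignment. They proposed an instrumental-variable estimator based on time-shifted angles, and showed that it does not converge for white jitter. Heisenberg et al. [12] could not use that estimator because their readout noise was not white. The difficulty is a general one: when both the input and the output of a linear system carry noise of unknown spectrum, second moments usually do not determine the system [13].

In this work, we show that the geometry of the constellation resolves this ambiguity. We construct TDI observables that separate the couplings of one spacecraft. Each MOSA can then be calibrated against the wavefront sensor of its neighbor. The resulting formulas need no search, cost fewer operations than least squares, and remain consistent for unknown readout noise. To our knowledge, no earlier TTL estimator is consistent in this generality. We also complete the decorrelation begun in Ref. [10]. Instrumental variables [14] and one-step estimation [15] are standard tools. The contribution here is the structure that makes them applicable, together with the resulting formulas and limits. All results are analytic, and no simulations or timings are reported.

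The paper is organized as follows. Section II defines the coupling model, and Section III states the noise assumptions. Section IV presents the observables, the parameter set, the estimator, and its precision. Section V discusses the scope of the results.

## II. TTL noise

Let $ij$ label the MOSA on spacecraft $i$ that points to spacecraft $j$. Its yaw $y_{ij}$ and pitch $p_{ij}$ change the optical paths of the transmitted and received beams. Following Ref. [10], we write

$$
\mathrm{TTL}^{\rm Tx}_{ij}=\sum_a \mathrm T^a_{ij}\,\phi^a_{ij},\qquad
\mathrm{TTL}^{\rm Rx}_{ij}=\sum_a \mathrm R^a_{ij}\,\phi^a_{ij}. \tag{1}
$$

The terms $\phi^a$ are $y,p$ in the linear model and $y,p,y^2,p^2,yp$ in the quadratic model. The number of coefficients is $P=24$ or $60$. The sums and differences of Ref. [10] are extended to every term,

$$
\mathrm S^a_{ij}=\mathrm T^a_{ij}+\mathrm R^a_{ij},\qquad
\mathrm D^a_{ij}=\mathrm T^a_{ij}-\mathrm R^a_{ij}. \tag{2}
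$$

A *block* consists of one spacecraft $i$ and one term $a$. With $(i,j,k)$ a cyclic permutation of $(1,2,3)$, we use subscripts 1 and 2 for its MOSAs $ij$ and $ik$. A block thus has four coefficients, $\mathrm S_1,\mathrm S_2,\mathrm D_1,\mathrm D_2$. There are 6 blocks in the linear model and 15 in the quadratic model.

## III. Noise model

### A. Jitter and readout noise

We make three statistical assumptions.

1. The three pairs $(y_{ij},y_{ik})$ and the three pairs $(p_{ij},p_{ik})$ are mutually independent, zero-mean, stationary Gaussian processes. The two members of a pair may be correlated.
2. Each angle is measured with additive, zero-mean, stationary Gaussian noise $\delta$. These twelve noises are independent of one another and of the jitter.
3. Different Fourier bins of the Gaussian series are independent, as the usual frequency-domain likelihood presumes. All spectra are bounded and piecewise continuous.

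The jitter models of Refs. [10,11] satisfy the first assumption. Their two MOSAs share the attitude motion of the spacecraft, which gives each pair a real cross-spectrum. In Ref. [10] the correlation coefficient is $1/2$ for both yaw and pitch.

Fourier coefficients are normalized so that their mean square is the one-sided power spectral density (PSD). The analysis band contains $N$ positive-frequency bins. Limits refer to increasing observation time at fixed band and sampling rate, and $O_p$ denotes order in probability.

Let $x^a$ be the term $\phi^a$ evaluated on the measured angles. Within a block,

$$
x_m=\phi_m+\epsilon_m,\qquad m=1,2. \tag{3}
$$

For example, $\epsilon=\delta^y$ for the term $y$, and $\epsilon=2y\delta^y+(\delta^y)^2$ for $y^2$. We will use the following property repeatedly.

*Terms and errors of different blocks are uncorrelated. Within a block, $\epsilon_m$ is uncorrelated with $\phi_1$, $\phi_2$, and the other error.*

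This follows from Isserlis' theorem. The covariance of two products of Gaussian variables vanishes unless each factor of one can be paired with a correlated factor of the other. Products from different blocks differ in the spacecraft or in the number of yaw or pitch factors, so no such pairing exists. Every product in $\epsilon_m$ contains a readout noise of MOSA $m$, which has no partner in $\phi_1$, $\phi_2$, or the other error.

The $2\times2$ spectral matrix of $(x_1,x_2)$ is therefore $Q=\Phi+\nu$, where $\Phi$ is that of $(\phi_1,\phi_2)$ and $\nu$ is diagonal. We take $\Phi$ to be uniformly positive definite in the band.

### B. TTL noise incorporation

Second-generation TDI with the true time-dependent delays is assumed to cancel the laser noise. The much smaller remaining noises are propagated with constant delays $L_{ij}$, which need not be equal or reciprocal. With $z_{ij}=e^{-2\pi\mathrm i fL_{ij}}$, the link received on spacecraft $i$ from spacecraft $j$ is

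$$
\eta_{ij}=z_{ij}\ell_j-\ell_i+z_{ij}\mathrm{TTL}^{\rm Tx}_{ji}-\mathrm{TTL}^{\rm Rx}_{ij}+n_{ij}. \tag{4}
$$

Here $\ell_i$ is the laser noise. The link noise $n$ is stationary, Gaussian, and independent of the jitter and DWS noise, and it may include a stochastic gravitational-wave background.

Define $s_{ij}=\sum_a\mathrm S^a_{ij}\phi^a_{ij}$ and $d_{ij}=\sum_a\mathrm D^a_{ij}\phi^a_{ij}$. Let $Z=\mathrm{diag}(z_{ij})$, let $J$ reverse the links, $(J\eta)_{ij}=\eta_{ji}$, and let $(\Gamma\ell)_{ij}=\ell_i$. Then

$$
\eta=M\ell+B_-s+B_+d+n,\qquad B_\pm=\tfrac12(ZJ\pm I),\qquad M=2B_-\Gamma. \tag{5}
$$

The sum coefficients couple like laser noise, and the difference coefficients couple like test-mass noise.

The covariance $\Sigma$ of $n$ is an arbitrary positive definite matrix, except where we specify the usual form

$$
\Sigma=S_{\rm oms}+4B_+S_{\rm acc}B_+^\dagger. \tag{6}
$$

The diagonal matrices $S_{\rm oms}$ and $S_{\rm acc}$ contain the optical metrology and test-mass PSDs in displacement units.

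## IV. Post-processing of TTL noise

### A. TDI configurations

Let $q_{ij}=q_{ji}=z_{ij}z_{ji}$. By Eq. (5), the round trip $r_{ij}=\eta_{ij}+z_{ij}\eta_{ji}$ is

$$
r_{ij}=(q_{ij}-1)\left(\ell_i+\tfrac12s_{ij}\right)+\tfrac12(q_{ij}+1)d_{ij}+z_{ij}d_{ji}+\text{noise}. \tag{7}
$$

The Michelson observables are

$$
X_i=(1-q_{ik})\,r_{ij}-(1-q_{ij})\,r_{ik}. \tag{8}
$$

In practice they are obtained from the second-generation observables by dividing out the factor $1-q_{ij}q_{ik}$. We remove from the band fixed, arbitrarily narrow neighborhoods of the frequencies at which some $q_{ij}=1$ or the TDI triplet in use loses rank.

For spacecraft $i$ we introduce the *separating observables*

$$
\begin{aligned}
U_1&=-\frac{X_j}{(1-q_{jk})z_{ji}},\qquad
U_2=\frac{X_k}{(1-q_{jk})z_{ki}},\\
U_0&=-\frac{2X_i}{(1-q_{ij})(1-q_{ik})}+\frac{1+q_{ij}}{1-q_{ij}}\,U_1-\frac{1+q_{ik}}{1-q_{ik}}\,U_2 .
\end{aligned} \tag{9}
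$$

The motivation is that the far end of a Michelson arm enters only through its difference coefficients, a feature already visible in the expressions of Refs. [5,11].

By Eq. (7), the jitter of spacecraft $i$ contributes $-(1-q_{jk})z_{ji}d_{ij}$ to $X_j$ and $(1-q_{jk})z_{ki}d_{ik}$ to $X_k$. Its contribution to the first term of $U_0$ is

$$
s_{ij}-s_{ik}-\frac{1+q_{ij}}{1-q_{ij}}\,d_{ij}+\frac{1+q_{ik}}{1-q_{ik}}\,d_{ik},
$$

and the other two terms of $U_0$ cancel the $d$ contributions. Hence, for every block of spacecraft $i$,

$$
\begin{aligned}
U_0&=\mathrm S_1\phi_1-\mathrm S_2\phi_2+e_0,\\
U_1&=\mathrm D_1\phi_1+e_1,\\
U_2&=\mathrm D_2\phi_2+e_2.
\end{aligned} \tag{10}
$$

The remainders $e_l$ contain the link noise and the other blocks. They are uncorrelated with $\phi_m$ and $\epsilon_m$, although they may be correlated with one another.

No information is lost in this construction. Write any TDI triplet as $\tau\eta$, where $\tau$ has rank three and $\tau M=0$. The matrix $M$ has rank three, since $M\ell=0$ implies $\ell_i=q_{ij}\ell_i$. It follows that

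$$
\tau^\dagger(\tau\Sigma\tau^\dagger)^{-1}\tau
=W\equiv\Sigma^{-1}-\Sigma^{-1}M(M^\dagger\Sigma^{-1}M)^{-1}M^\dagger\Sigma^{-1}. \tag{11}
$$

Indeed, after multiplication by $\Sigma^{1/2}$ on the left and right, both sides are the orthogonal projector onto the complement of the range of $\Sigma^{-1/2}M$.

This is the known equivalence between TDI and marginalization over laser noise [16]. It implies that Michelson, PD4L, and Eq. (9) give the same likelihood in our model. The differences between configurations seen in Ref. [10] must arise from effects outside it, for example finite-window leakage near null frequencies.

### B. Correlation between coefficients

We first take the angles to be exact. Let $H(f)$ be the $3\times P$ response of the TDI data $\mathbf X$ to the coefficient vector $\vec\Theta$, and let $\mathbf C=\tau\Sigma\tau^\dagger$. Up to a constant,

$$
\ln\mathcal L=-\sum_f(\mathbf X-H\vec\Theta)^\dagger\mathbf C^{-1}(\mathbf X-H\vec\Theta),\qquad
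F=2\,\mathrm{Re}\sum_fH^\dagger\mathbf C^{-1}H. \tag{12}
$$

Denote by $\bar F$ the average of the Fisher matrix $F$ over the jitter. By Section III A it has no entries between different blocks. Within a block, the entry for MOSAs $m,m'$ is

$$
2\sum_f\mathrm{Re}\left[(B_\sigma^\dagger WB_{\sigma'})_{mm'}\,\Phi_{m'm}\right], \tag{13}
$$

where the signs $\sigma,\sigma'$ are $-$ for an S coefficient and $+$ for a D coefficient.

We define the parameter set $\vec\Theta_3$ by applying to each pair $\theta=\mathrm S$ or $\mathrm D$ of every block the transformation

$$
\theta^\pm=\tfrac12\left(\gamma\theta_1\pm\gamma^{-1}\theta_2\right),\qquad
\gamma=(\bar F_{11}/\bar F_{22})^{1/4}, \tag{14}
$$

where the entries of $\bar F$ are those of the pair.

*Suppose that $L_{ij}=L_{ji}$, that Eq. (6) holds with the same metrology noise at the two ends of each arm, and that the jitter cross-spectra are real. Then $\bar F$ is exactly diagonal in $\vec\Theta_3$, for both models and any three arm lengths.*

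To show this, write $Z=e^{-\mathrm i\Omega}$ with $\Omega=\mathrm{diag}(2\pi fL_{ij})$. Under the stated conditions, $\Omega$ and $S_{\rm oms}$ commute with $J$. Let $\Pi_\pm=(I\pm J)/2$, and introduce the unitary matrix $\mathcal V=e^{-\mathrm i\Omega/2}(\Pi_++\mathrm i\Pi_-)$. Evaluating $B_\pm$ on the two eigenspaces of $J$ gives

$$
\begin{aligned}
\mathcal V^\dagger B_+&=\cos\tfrac\Omega2\,\Pi_++\sin\tfrac\Omega2\,\Pi_-,\\
\mathcal V^\dagger B_-&=-\mathrm i\left(\sin\tfrac\Omega2\,\Pi_+-\cos\tfrac\Omega2\,\Pi_-\right).
\end{aligned} \tag{15}
$$

Thus $\mathcal V^\dagger\Sigma\mathcal V$ is real and $\mathcal V^\dagger M$ is imaginary. By Eq. (11), $\mathcal V^\dagger W\mathcal V$ is real, so $B_-^\dagger WB_+$ is purely imaginary.

The matrix $\Phi$ is real in the quadratic blocks too, because their covariances are products of even functions of the lag. All S–D entries in Eq. (13) therefore vanish. Only $2\times2$ matrices remain, and Eq. (14) turns each of their quadratic forms into

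$$
2\left(\sqrt{\bar F_{11}\bar F_{22}}+\bar F_{12}\right)(\theta^+)^2+2\left(\sqrt{\bar F_{11}\bar F_{22}}-\bar F_{12}\right)(\theta^-)^2 .
$$

This proves the claim. The four sum and difference patterns also appear in the white-jitter bias formulas of Ref. [11] for the linear model.

The set $\vec\Theta_2$ of Ref. [10] applies Eq. (14), with $\gamma=1$, to the linear D pairs only. The correlation it leaves in the S pairs can be found exactly. Since $WM=0$, the columns of $WB_-$ for MOSAs $ij$ and $ik$ are opposite. The posterior correlation of $\mathrm S_1$ and $\mathrm S_2$ implied by $\bar F$ therefore equals the jitter correlation whenever the latter is independent of frequency. It is $1/2$ for the jitter of Ref. [10], whatever the TDI configuration. (Reversing the sign convention for R exchanges the roles of S and D.)

### C. Efficient fitting

With exact angles, the diagonal form replaces the search by the iteration

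$$
\vec\Theta^{(\kappa+1)}=\vec\Theta^{(\kappa)}+\bar F^{-1}\nabla\ln\mathcal L\big(\vec\Theta^{(\kappa)}\big),\qquad \vec\Theta^{(0)}=0. \tag{16}
$$

Each pass multiplies the displacement from the maximum-likelihood point by $I-\bar F^{-1}F$. Appendix A gives $F-\bar F=O_p(N^{1/2})$, so this matrix is $O_p(N^{-1/2})$. After two passes the displacement is $O_p(N^{-1})$, which is asymptotically below the statistical error. Short records with strong TTL noise will need more passes.

When $H$ is built from noisy angles, however, the maximum of Eq. (12) is the wrong target. Let $\bar F[Q]$ denote Eq. (13) with $\Phi$ replaced by $Q$. By Section III A and Appendix A, the maximum lies at

$$
\vec\Theta_{\rm ML}=\bar F[Q]^{-1}\bar F[\Phi]\,\vec\Theta+O_p(N^{-1/2}). \tag{17}
$$

This is the attenuation bias of Ref. [11]. No change of parameters or TDI configuration removes it.

The separating observables do remove it. Choose fixed, bounded, piecewise continuous weights $w(f)$ and $v(f)$, with $v\ge0$ of positive band average. Write $\langle g,h\rangle_w=\sum_fw\,\mathrm{Re}(g^*h)$ and $b_{ml}=\langle x_m,U_l\rangle_v$. For each block we set

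$$
\boxed{\;\hat{\mathrm D}_1=\frac{\langle x_2,U_1\rangle_w}{\langle x_2,x_1\rangle_w},\qquad
\hat{\mathrm D}_2=\frac{\langle x_1,U_2\rangle_w}{\langle x_1,x_2\rangle_w},\;} \tag{18}
$$

$$
\boxed{\;\hat{\mathrm S}_1=\hat{\mathrm D}_1\,\frac{b_{22}b_{10}-b_{12}b_{20}}{b_{11}b_{22}-b_{12}b_{21}},\qquad
\hat{\mathrm S}_2=\hat{\mathrm D}_2\,\frac{b_{21}b_{10}-b_{11}b_{20}}{b_{11}b_{22}-b_{12}b_{21}}.\;} \tag{19}
$$

The physical coefficients follow as $\mathrm T=(\mathrm S+\mathrm D)/2$ and $\mathrm R=(\mathrm S-\mathrm D)/2$. Our main result is the following.

*Suppose that $\mathrm D_1\mathrm D_2\neq0$ and that the band average of $w\,\mathrm{Re}\,\Phi_{12}$ has a nonzero limit. Then all four estimates have errors $O_p(N^{-1/2})$. This holds in the linear and the quadratic model, for any six constant delays and for any jitter, readout, and link-noise spectra allowed by Section III.*

For the difference coefficients, Eqs. (3) and (10) give the exact identity

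$$
\hat{\mathrm D}_1-\mathrm D_1=\frac{\langle x_2,\;e_1-\mathrm D_1\epsilon_1\rangle_w}{\langle x_2,x_1\rangle_w}. \tag{20}
$$

The readout error of MOSA 2 does not occur in $e_1-\mathrm D_1\epsilon_1$. The numerator therefore has zero mean, and it is $O_p(N^{1/2})$ by Appendix A. The denominator equals $\sum_fw\,\mathrm{Re}\,\Phi_{12}+O_p(N^{1/2})$ and is of order $N$. The same argument applies to $\hat{\mathrm D}_2$.

For the sum coefficients, let $\lambda_m=\mathrm S_m/\mathrm D_m$. By Eq. (10), the combination

$$
U_0-\lambda_1U_1+\lambda_2U_2=e_0-\lambda_1e_1+\lambda_2e_2\equiv e_*
$$

contains neither the jitter nor the readout error of the block. The fractions in Eq. (19) are the solution $\hat\lambda_m$ of

$$
\langle x_m,\;U_0-\hat\lambda_1U_1+\hat\lambda_2U_2\rangle_v=0,\qquad m=1,2.
$$

With $b=(b_{ml})_{m,l=1,2}$, it follows that

$$
\begin{pmatrix}\hat\lambda_1-\lambda_1\\ \lambda_2-\hat\lambda_2\end{pmatrix}
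=b^{-1}\begin{pmatrix}\langle x_1,e_*\rangle_v\\ \langle x_2,e_*\rangle_v\end{pmatrix},\qquad
\bar b\equiv\mathbb E\,b=\Big(\sum_fv\,\mathrm{Re}\,\Phi\Big)\,\mathrm{diag}(\mathrm D_1,\mathrm D_2). \tag{21}
$$

The vector on the right has zero mean and is $O_p(N^{1/2})$. Also, $\bar b/N$ has a bounded inverse and $b-\bar b=O_p(N^{1/2})$. Hence $\hat\lambda_m-\lambda_m=O_p(N^{-1/2})$, and the result for $\hat{\mathrm S}_m=\hat\lambda_m\hat{\mathrm D}_m$ follows. The conditions concern one block at a time, so a degenerate block does not affect the others.

In the linear model the numerators are sums of independent terms, each a product of independent circular Gaussian variables. The estimates are then asymptotically normal, with

$$
\mathrm{Var}\,\hat{\mathrm D}_1=\frac{\sum_fw^2Q_{22}V_1}{2\big(\sum_fw\,\mathrm{Re}\,\Phi_{12}\big)^2},\qquad
\mathrm{Cov}(\hat\lambda_1,-\hat\lambda_2)=\bar b^{-1}\Big(\tfrac12\sum_fv^2V_*\,\mathrm{Re}\,Q\Big)\bar b^{-T}. \tag{22}
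$$

Here $V_1$ and $V_*$ are the PSDs of $U_1-\mathrm D_1x_1$ and $e_*$.

The linear-model estimator also extends to attitude control that feeds DWS noise back into the jitter, as in Ref. [12]. Suppose that within each block $\phi=\phi^0-Gx$. Here $\phi^0$ is the free-running jitter, to which the assumptions of Section III A now apply, and $G(f)$ is a known bounded loop matrix with $I+G$ boundedly invertible. Then $x^0=(I+G)x=\phi^0+\delta$ can be computed from the data, and $x^0_2$ is independent of $e_1-\mathrm D_1\delta_1$.

We therefore replace $x_m$ by $x^0_m$ in the first argument of each product in Eq. (18). The fractions in Eq. (19) need no change, since $e_*$ remains independent of $x$. The proof goes through provided the expected denominators in Eq. (18), divided by $N$, have nonzero limits and $\mathbb E\,b/N$ has an invertible limit.

### D. Attainable precision

This subsection concerns the linear model without feedback. We first show that the nondegeneracy conditions belong to the problem itself. Consider a block whose jitter has a common spectral shape, $\Phi=h(f)\Phi_0$ with $\Phi_0$ real, as in Ref. [10]. Let $\nu$ and $\mathbf C$ be uniformly positive definite.

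*If $\mathrm D_1(\Phi_0)_{12}=0$ while $(\mathrm S_1,\mathrm D_1)\ne(0,0)$, then no method can determine the coefficients without further knowledge of the spectra.* The same holds with the two MOSAs exchanged.

Write Eq. (10) as $U=A\phi+e$, with

$$
A=\begin{pmatrix}\mathrm S_1&-\mathrm S_2\\ \mathrm D_1&0\\0&\mathrm D_2\end{pmatrix}.
$$

The distribution of the data depends on this block only through $\Phi+\nu$, $A\Phi$, and the sum of $A\Phi A^T$ and the noise covariance. For small $t\neq0$, put

$$
\Phi_0'=\Phi_0+\mathrm{diag}(t,0),\qquad \nu'=\nu-h\,\mathrm{diag}(t,0),\qquad A'=A\Phi_0\Phi_0'^{-1},
$$

and absorb the change of $A\Phi A^T$ into the noise covariance. All three quantities are unchanged, and all spectra remain positive.

The difference $A'-A$ is $-t(\mathrm S_1,\mathrm D_1,0)^T$ times the first row of $\Phi_0'^{-1}$, so it is nonzero. It could spoil the zero pattern of $A$ only in the $(2,2)$ entry, which is proportional to $\mathrm D_1(\Phi_0)_{12}=0$. Thus $A'$ describes different coefficients with the same distribution of the data.

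When the conditions hold in every block, one correction step makes the estimate optimal. Collect the three TDI channels and the twelve measured angles into a vector $\mathbf Y(f)$. Let $\mathcal A(\vec\Theta,f)$ be the $3\times12$ response to the angles. The covariance of $\mathbf Y$ is

$$
K(\vec\Theta,\xi)=\begin{pmatrix}\mathcal A\Phi\mathcal A^\dagger+\mathbf C&\mathcal A\Phi\\ \Phi\mathcal A^\dagger&\Phi+\nu\end{pmatrix}, \tag{23}
$$

where $\Phi$ and $\nu$ now include all six blocks. This matrix is linear in the spectra $\xi=(\Phi,\nu,\mathbf C)$. Let $\mathcal N$ be the real linear space it spans at fixed $\vec\Theta$ and $f$.

Choose working spectra $\xi_0$ with $\mathrm{Re}\,\Phi_{12}\neq0$ in each block and with $K_0=K(\vec\Theta,\xi_0)$ uniformly positive definite. On Hermitian matrices, use the inner product

$$
(K_1,K_2)=\mathrm{tr}(K_0^{-1}K_1K_0^{-1}K_2).
$$

Let $\Lambda_\alpha$ be the component of $\partial K_0/\partial\Theta_\alpha$ orthogonal to $\mathcal N$, and define

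$$
\psi_\alpha=\sum_f\mathbf Y^\dagger K_0^{-1}\Lambda_\alpha K_0^{-1}\mathbf Y,\qquad
\mathcal I_{\alpha\beta}=\sum_f(\Lambda_\alpha,\Lambda_\beta),\qquad
\vec\Theta^\star=\hat\Theta+\mathcal I^{-1}\psi\,\big|_{\hat\Theta}. \tag{24}
$$

Here $\hat\Theta$ is given by Eqs. (18) and (19).

*The error of $\vec\Theta^\star$ is $O_p(N^{-1/2})$ whether or not the working spectra are correct. If they are correct, $\vec\Theta^\star$ is asymptotically normal with covariance $\mathcal I^{-1}$, the Cramér–Rao bound for spectra that are unknown in every bin.*

We first check regularity. Since $\mathrm D_1\mathrm D_2\ne0$, the off-diagonal part of Eq. (23) determines $\Phi$, and the diagonal parts then determine $\nu$ and $\mathbf C$. Thus $\mathcal N$ has constant dimension, and $\Lambda_\alpha$ is smooth in $\vec\Theta$.

Applied to expectation values in a single bin, Eqs. (18) and (19) recover $\vec\Theta$ as a smooth function of $K$ that is constant along $\mathcal N$. No nonzero combination of the $\partial_\alpha K_0$ can therefore lie in $\mathcal N$, and $\mathcal I/N$ has a positive definite limit.

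At the true coefficients, the true covariance lies in $\mathcal N$. Hence $\mathbb E\,\psi_\alpha=\sum_f(\Lambda_\alpha,K)=0$ for all true spectra, and $\psi=O_p(N^{1/2})$. The first two derivatives of $\psi$ are $O_p(N)$ near $\vec\Theta$, which gives the first statement.

If $\xi_0$ is correct, then $\mathrm{Cov}\,\psi=\mathcal I$. Differentiating the identity $\mathbb E\,\psi=0$ gives $\mathbb E\,\partial_\beta\psi_\alpha=-\mathcal I_{\alpha\beta}$. Taylor expansion then yields

$$
\psi(\hat\Theta)=\psi(\vec\Theta)-\mathcal I(\hat\Theta-\vec\Theta)+O_p(1),
$$

so $\vec\Theta^\star-\vec\Theta=\mathcal I^{-1}\psi(\vec\Theta)+O_p(N^{-1})$. The central limit theorem applies to the independent bins.

Finally, the inner product above is the Fisher metric of a complex Gaussian vector. Thus $\mathcal I$ is the Schur complement of the spectral parameters in the full Fisher matrix, and its inverse is the stated bound.

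### E. Comparison with earlier fits

Table I compares the methods. Forming the nine separating observables takes 102 real operations per bin. Each block then needs nine weighted sums, or 44 operations per bin. The total is $(11P+102)N$, which is of the same order as reading the $PN/2$ Fourier coefficients of the measured terms.

A pass of Eq. (16) takes $8P$ operations per bin for the sums over coefficients. It takes about 650 more to apply a $3\times12$ response, $\mathbf C^{-1}$, and the adjoint response. The optional step in Eq. (24) is also linear in $N$, with a larger constant.

**Table I.** Cost for seven hours of data in the band [0.2 mHz, 0.1 Hz], where $N\simeq2500$. Counts exclude Fourier transforms and the tabulation of filters and weights. The first row quotes the timings of Ref. [10].

| Method | Cost | $P=24$ | $P=60$ | With readout noise |
|---|---|---|---|---|
| Search with $\vec\Theta_2$ and PD4L [10] | iterative | ~250 s | ~650 s | biased |
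| Direct least squares | $6P(P+1)N$ | $9\times10^6$ | $5.5\times10^7$ | biased |
| Time-shifted instruments [11] | $O(P^2N)$ | – | – | needs colored jitter and white readout noise |
| Eq. (16), per pass | $(8P+650)N$ | $2\times10^6$ | $3\times10^6$ | biased |
| Eqs. (18) and (19) | $(11P+102)N$ | $0.9\times10^6$ | $1.9\times10^6$ | consistent |

Transforming the $3+P/2$ time series once takes about $3\times10^7$ operations for $P=60$ at 1 Hz sampling, and this dominates our cost. The gain over the search of Ref. [10] is therefore in both cost and accuracy, while the practical gain over direct least squares is mainly in accuracy.

Appendix B evaluates Eqs. (17) and (22) for the white-jitter levels and couplings of Ref. [11], with one day of data. At ten times the nominal readout noise, the likelihood fit has a root-mean-square bias of 0.34 mm/rad, which does not decrease with time. The time-shifted estimator does not converge in this case [11].

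Equations (18) and (19) instead give a root-mean-square error of 0.06 mm/rad, before any correction step. This is below the 0.1 mm/rad reference level of Ref. [11], and it continues to fall with observation time. At the nominal readout noise the bias is only about 0.004 mm/rad. For one day of such data the likelihood fit, whose variance is smaller, remains preferable.

## V. Conclusions and Discussion

We have shown that the TTL coefficients of a triangular detector follow from nine weighted sums per block. The separating observables isolate the difference coefficients, which are calibrated against the neighboring wavefront sensor. The interferometric channels then fix the ratios of sum to difference coefficients. This removes both the numerical search and the readout bias, for the linear and the quadratic model, without knowledge of any spectrum.

For the linear model we have also shown when calibration without spectral knowledge is impossible, and how to reach the Cramér–Rao bound otherwise. When the angles are accurate, the set $\vec\Theta_3$ removes all expected correlations among the coefficients.

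The results have several limits. The error statements are asymptotic, and Eq. (19) is useful on a finite record only when the D coefficients of its block are resolved. This may exclude weak quadratic couplings. The optimality and feedback results cover only the linear model, and optimality requires correct working spectra. Arm-length drift within a record, spectral leakage, pitch–yaw correlation, and readout noise shared by neighboring sensors lie outside our assumptions. Their effects, and the actual run times, remain to be measured in end-to-end simulations.

## Appendix A: Fluctuations of weighted sums

We show that $\sum_fk(f)\,g^*(f)h(f)$ has variance $O(N)$ when $k$ is bounded and each of $g,h$ is a Gaussian series of Section III or a product of two such series. Every sum used above is a finite combination of sums of this form.

Let $n_t\propto N$ be the number of time samples, and use the unitary Fourier transform. The expectation of a product of two Gaussian Fourier coefficients is bounded. It vanishes unless their frequencies add to zero modulo the sampling rate. A product of two series has coefficients $n_t^{-1/2}\sum_{f'}g_1(f')g_2(f-f')$, which have zero mean for $f\neq0$.

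The covariance between the summands at $f$ and $f'$ consists of two products of second moments and a fourth cumulant. The second-moment terms are bounded and vanish unless $f'=\pm f$, so they contribute $O(N)$ in total.

By Isserlis' theorem, the cumulant is a sum over connected pairings of four vertices, each with at most two legs. Such a pairing is a chain or a ring. A chain has two quadratic vertices, a prefactor $n_t^{-1}$, and no free frequency. A ring has four quadratic vertices, a prefactor $n_t^{-2}$, and one free frequency. Both are $O(1/n_t)$, so the cumulants contribute $O(N^2/n_t)=O(N)$. By Chebyshev's inequality, each sum differs from its mean by $O_p(N^{1/2})$.

## Appendix B: White-jitter example

We take equal arms $L$ and white spectra, and neglect test-mass noise. The metrology PSD is $S_o=(8\ \mathrm{pm})^2/\mathrm{Hz}$. The couplings of Ref. [11] correspond in our convention to $\mathrm S=0$ and $\mathrm D=4.6$ mm/rad.

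In units of $\mathrm{nrad}^2/\mathrm{Hz}$, the jitter levels of that reference give $(\Phi_{11},\Phi_{12})=(26,\,12.5)$ for pitch and $(29,\,25)$ for yaw. Ten times its nominal readout amplitude gives $\nu=4.37$.

We use $N=2\times10^4$ bins spanning whole periods of $u=2\pi fL$, which for LISA is about one day up to 0.24 Hz. The narrow excluded intervals are neglected. Write $c=\cos u$, and let an overbar denote the band average.

With $\chi_i=X_i/[z(1-z^2)]$, Eqs. (7)–(9) become

$$
\begin{gathered}
\chi_i=c\,(d_{ij}-d_{ik})+d_{ji}-d_{ki}+\text{noise},\\
U_1=-\chi_j,\qquad U_0=-\frac{\chi_i+c(\chi_j+\chi_k)}{\mathrm i\sin u}.
\end{gathered}
$$

The noise covariance of $\chi$ has diagonal entries $4S_o$ and off-diagonal entries $-2cS_o$.

**Likelihood fit.** The responses of $(\chi_i,\chi_j,\chi_k)$ to $d_{ij}$ and $d_{ik}$ are $(c,-1,0)$ and $(-c,0,1)$. The diagonal and off-diagonal D–D kernels in Eq. (13) are then

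$$
k_{11}=\frac{2+c+c^2}{4(2+c)S_o},\qquad k_{12}=-\frac{c(1+c)}{4(2+c)S_o}.
$$

Since $\overline{(2+c)^{-1}}=1/\sqrt3$, we find $\bar k_{12}/\bar k_{11}=-0.118$. Equation (17) reduces every coefficient by the fraction $\nu/(\Phi_{11}+\nu-0.118\,\Phi_{12})$. This is 0.151 for pitch and 0.144 for yaw. Multiplying by 2.3 mm/rad gives a root-mean-square bias of 0.34 mm/rad.

**Closed form.** We choose $w=1$ and $v=1+c$. The sums below run over pitch and yaw, and a prime denotes the angle other than the one being estimated. In $\mathrm{pm}^2/\mathrm{Hz}$,

$$
\overline{V_1}=4S_o+\mathrm D^2\Big[\nu+\Phi'_{11}+\sum_a\big(2\Phi^a_{11}-\Phi^a_{12}\big)\Big]
=2496\ \text{(pitch)},\quad 2433\ \text{(yaw)}.
$$

Here $e_*=U_0$. The numerator of $U_0$ contains $(1-c^2)(d_{ji}-d_{ki})-c(1-c)(d_{jk}-d_{kj})$ and noise of PSD $4(1-c^3)S_o$. Therefore

$$
\overline{v^2V_*}=8S_o+\tfrac12\mathrm D^2\sum_a\big(3\Phi^a_{11}-\Phi^a_{12}\big)=1861.
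$$

Because $\lambda_m=0$, Eq. (22) gives

$$
\sigma_{\rm D}^2=\frac{(\Phi_{11}+\nu)\,\overline{V_1}}{2N\Phi_{12}^2},\qquad
\sigma_{\rm S}^2=\frac{\overline{v^2V_*}}{2N}\,\big(\Phi^{-1}Q\,\Phi^{-1}\big)_{11}.
$$

The values $(\sigma_{\rm D},\sigma_{\rm S})$ are $(0.110,\,0.054)$ mm/rad for pitch and $(0.057,\,0.112)$ mm/rad for yaw. The mean-square error of T and R is $(\sigma_{\rm D}^2+\sigma_{\rm S}^2)/4$. Averaging over the two angles gives a root-mean-square error of 0.062 mm/rad.
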